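\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\GGamma}{\mathbf{\Gamma}}
\newcommand{\LLambda}{\mathbf{\Lambda}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\Linf}{L^\infty}
\newcommand{\linf}{\ell^\infty}
\newcommand{\ad}{\triangleleft}
\newcommand{\eps}{\varepsilon}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
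\newcommand{\sR}{\mathsf{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Mor}{Mor}

\numberwithin{equation}{section}

\begin{document}

\title[The quantum i.c.c.~criterion]{Conjugacy classes in discrete quantum groups and a generalization of the Murray--von Neumann factoriality criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define the conjugacy classes of a discrete quantum group as the simple summands of its algebra of class functions. In the unimodular case we show that only finite classes contribute to the center of the associated von Neumann algebra, so that this center is the weak closure of the center of the underlying Hopf $*$-algebra. This extends the i.c.c.~criterion of Murray and von Neumann to all unimodular discrete quantum groups: the von Neumann algebra is a factor if and only if the adjoint orbit of every non-scalar element of the Hopf algebra is infinite-dimensional. Without unimodularity the condition is necessary but not sufficient. We also treat relative commutants, crossed products and the i.c.c.-type conditions of Krajczok and So{\l}tan, and show that the absence of amenable normal quantum subgroups does not imply factoriality.
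\end{abstract}

\maketitle

\section{Introduction}

In 1943 Murray and von Neumann proved that the von Neumann algebra of a discrete group is a factor exactly when the group is i.c.c., that is, when all its non-trivial conjugacy classes are infinite (\cite{MvN}). The reason is that the Fourier coefficients of a central element are square summable and constant on conjugacy classes. The same observation shows that the whole center is generated by the center of the group ring. An analytic question is thereby reduced to algebra.

Discrete quantum groups have von Neumann algebras too, but no elements that could be conjugated. Finding a counterpart of the criterion has remained an open problem (it is recorded as such in \cite{BanicaBook}), and factoriality has been established family by family. Banica treated the free unitary quantum groups by adapting the method of Powers (\cite{BanicaU}). Vaes and Vergnioux (\cite{VV}) and Brannan (\cite{Brannan}) treated free orthogonal quantum groups and quantum automorphism groups by spectral gap estimates, valid for certain ranges of parameters.

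There are also two general approaches. By \cite{KKSV} and \cite{ASK}, the reduced $\mathrm{C}^*$-algebra of a unimodular discrete quantum group has a unique trace if and only if the action on the Furstenberg boundary is faithful. This implies factoriality but is strictly stronger, as amenable i.c.c.~groups show. Krajczok and So{\l}tan introduced a sequence of ``$n$-i.c.c.'' conditions which imply factoriality (\cite[Section 6]{KS}), but these are themselves statements about relative commutants in von Neumann algebras. We know of no earlier algebraic condition which is both necessary and sufficient.

Our method has a parallel in the work of De Commer, Kasprzak, Skalski and So{\l}tan on quantum Clifford theory (\cite{DKSS}). They prove that orbits of a compact quantum group on a discrete quantum space are finite by confronting two facts. The Fourier transform of a normal functional vanishes at infinity, whereas a quantity transported by a $*$-homomorphism keeps its norm (\cite[Theorems 3.4 and 4.6]{DKSS}). They then study a subalgebra of $\linf(\GGamma)$, for a discrete quantum group $\GGamma$, through the supports of its matrix blocks (\cite[Theorem 5.2]{DKSS}). We borrow this description by blocks and supports for a different subalgebra, the one on which the coproduct agrees with its opposite, and call its blocks \emph{conjugacy classes}. If $\GGamma$ is unimodular, the Fourier transform of a central element lies in this subalgebra. It also vanishes at infinity, and so it is carried by the finite classes. Hence the center is generated by polynomials, and the criterion of Murray and von Neumann holds for every unimodular discrete quantum group.

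Some other ingredients have predecessors as well. Conjugacy classes of finite-dimensional semisimple Hopf algebras were studied by Cohen and Westreich (\cite{CW}), and the locally finite part of the adjoint action by Joseph and Letzter (\cite{JL}). The averaging operator of Lemma \ref{markov} is of the type used in \cite[Section 7]{VV}. Our last example follows the idea, found in \cite{GN}, of destroying normality by twisting a direct product.

The paper is organized as follows. Section \ref{prelim} fixes the notation and recalls the Fourier transform. In Section \ref{classes} we introduce conjugacy classes and compute the relative commutant of a unimodular quantum subgroup in an arbitrary discrete quantum group (Theorem \ref{commutant}). Section \ref{icc} contains the factoriality criterion (Theorem \ref{main}) and an example showing that unimodularity cannot be dropped. Section \ref{appl} gives three applications. We prove that in the unimodular case all the conditions of Krajczok and So{\l}tan are equivalent to factoriality, derive sufficient conditions in terms of representations, and show that normal quantum subgroups do not detect the center.

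\section{Notation and preliminaries}\label{prelim}

Throughout, $\GG$ is a compact quantum group and $\GGamma=\hh{\GG}$ is its discrete dual; the standard facts recalled here can be found in \cite{NT}. We write $\Pol(\GG)\subset C(\GG)\subset\Linf(\GG)$ for the Hopf $*$-algebra, the reduced $\mathrm{C}^*$-algebra and the von Neumann algebra of $\GG$. The coproduct, counit and antipode are $\Delta$, $\eps$ and $S$, and we use Sweedler notation. The Haar state $h$ is faithful on $\Linf(\GG)$, and its GNS space is $L^2(\GG)$. The center of an algebra $A$ is denoted by $\cZ(A)$.

Representations of $\GG$ are finite-dimensional and unitary, and are written as matrices $U=(u_{ij})$ over $\Pol(\GG)$. The tensor product $U\tens V$ has the entry $u_{ij}v_{kl}$ in row $(i,k)$ and column $(j,l)$. The character of $U$ is $\chi_U=\sum_iu_{ii}$. We choose bases in which the positive Woronowicz matrix $\rho_U$ is diagonal, with entries $\rho_i$, and put $d_U=\sum_i\rho_i=\sum_i\rho_i^{-1}$. For $\iota\in\Irr\GG$ we fix a representative $U^\iota$, of dimension $n_\iota$. Then
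\begin{equation}\label{schur}
h\bigl(u^\iota_{ij}(u^\kappa_{kl})^*\bigr)=\delta_{\iota\kappa}\delta_{ik}\delta_{jl}\,\rho_j/d_\iota,
\end{equation}
and for any representation $U$ and $a\in\Linf(\GG)$
\begin{equation}\label{kms}
h(u_{ij}a)=\rho_i\rho_j\,h(au_{ij}),\qquad h(u_{ij}^*a)=(\rho_i\rho_j)^{-1}h(au_{ij}^*).
\end{equation}

The \emph{adjoint action} is the right action of $\Pol(\GG)$ on itself given by $a\ad b=S(b_{(1)})\,a\,b_{(2)}$. It satisfies
\begin{gather}
a\ad u_{ij}=\sum_ku_{ki}^*\,a\,u_{kj},\qquad(a\ad u_{ij})^*=a^*\ad u_{ji},\label{adcoef}\\
\Delta(a\ad b)=(a_{(1)}\ad b_{(2)})\tens S(b_{(1)})a_{(2)}b_{(3)}.\label{YD}
\end{gather}

A \emph{quantum subgroup} $\LLambda\subset\GGamma$ is given by a Hopf $*$-subalgebra $\Pol(\hh{\LLambda})\subset\Pol(\GG)$, whose weak closure is $\Linf(\hh{\LLambda})$. It is \emph{normal} if $\Pol(\hh{\LLambda})$ is invariant under the adjoint action, and \emph{amenable} if $\eps$ is bounded on $\Pol(\hh{\LLambda})$ for the norm of $\Linf(\GG)$. It is \emph{unimodular} if $\rho_V=\I$ for all representations $V$ of $\hh{\LLambda}$. In that case the matrix $(v_{kl}^*)$ is unitary too, so that
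\begin{equation}\label{kac}
h(v_{kl}a)=h(av_{kl}),\qquad\sum_lv_{kl}^*v_{k'l}=\sum_lv_{lk}v_{lk'}^*=\delta_{kk'}\I.
\end{equation}
In particular $\GGamma$ is unimodular if and only if $h$ is a trace.

We have $\linf(\GGamma)=\prod_\iota M_{n_\iota}(\CC)$, with minimal central projections $p_\iota$, and we write $x_\iota=xp_\iota$. The ideal $\mathrm{c}_0(\GGamma)$ consists of the $x$ with $\|x_\iota\|\to0$. Let $\mathrm{W}=\bigoplus_\iota U^\iota\in\linf(\GGamma)\vtens\Linf(\GG)$. For each representation $U$ there is a normal unital $*$-homomorphism $x\mapsto x(U)$ from $\linf(\GGamma)$ to a matrix algebra which, applied to the first leg of $\mathrm{W}$, gives $U$. The coproduct of $\GGamma$ is encoded by the maps $x\mapsto x(U\tens V)$.

The \emph{Fourier transform} of $a\in\Linf(\GG)$ is
\[
\hh{a}=(\id\tens h)\bigl(\mathrm{W}(\I\tens a)\bigr)\in\linf(\GGamma),\qquad\text{so that}\qquad\hh{a}(U)_{ij}=h(u_{ij}a).
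\]
By \eqref{schur} it maps $\Pol(\GG)$ bijectively onto the finitely supported elements of $\linf(\GGamma)$, and
\begin{equation}\label{planch}
h(a^*b)=\sum_{\iota}d_\iota\Tr\bigl(\rho_\iota^{-1}\,\hh{a}_\iota^{\,*}\,\hh{b}_\iota\bigr),\qquad a,b\in\Linf(\GG).
\end{equation}
Thus the Fourier transform is injective. Since $d_\iota\rho_\iota^{-1}\geq\I$, formula \eqref{planch} gives the Riemann--Lebesgue lemma: $\hh{a}\in\mathrm{c}_0(\GGamma)$. It also shows that left multiplication of Fourier transforms defines a normal unital $*$-representation of $\linf(\GGamma)$ on $L^2(\GG)$.

\section{Conjugacy classes and relative commutants}\label{classes}

In this section we show that only finite conjugacy classes contribute to the center. It takes no extra work to conjugate only by a quantum subgroup, so we fix $\LLambda\subset\GGamma$.

\begin{definition}
An element $x\in\linf(\GGamma)$ is a \emph{$\LLambda$-class function} if
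\begin{equation}\label{classfun}
x(U\tens V)_{(i,k),(j,l)}=x(V\tens U)_{(k,i),(l,j)}
\end{equation}
for all representations $U$ of $\GG$ and $V$ of $\hh{\LLambda}$ and all indices. The set of $\LLambda$-class functions is denoted by $\sC_\LLambda$.
\end{definition}

For $\LLambda=\GGamma$ this says that the coproduct of $x$ is invariant under the flip. The two sides of \eqref{classfun} define normal unital $*$-homomorphisms of $x$, so $\sC_\LLambda$ is a von Neumann subalgebra of $\linf(\GGamma)$. A von Neumann subalgebra of a product of matrix algebras is again such a product. Hence
\[
\sC_\LLambda=\prod_{\nu\in\cI}\sM_\nu
\]
with each $\sM_\nu$ a matrix algebra. We write $\I_\nu\in\linf(\GGamma)$ for the unit of $\sM_\nu$.

\begin{definition}
The projections $\I_\nu$ are the \emph{$\LLambda$-conjugacy classes} of $\GGamma$. A class is \emph{finite} if its support
\[
\supp\I_\nu=\{\iota\in\Irr\GG:p_\iota\I_\nu\neq0\}
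\]
is finite. We let $\cI_{\mathrm{fin}}\subset\cI$ index the finite classes. When $\LLambda=\GGamma$ we omit the reference to $\LLambda$.
\end{definition}

For a discrete group the $\I_\nu$ are the indicator functions of the usual conjugacy classes. For the dual of a compact group they are the projections $p_\iota$. The next lemma parallels the finiteness argument of \cite{DKSS} in the present setting.

\begin{lemma}\label{finite}
\begin{enumerate}
\item Each $\iota\in\Irr\GG$ lies in the support of at most $n_\iota$ classes.
\item If $x\in\sC_\LLambda\cap\mathrm{c}_0(\GGamma)$, then $x\I_\nu=0$ for all $\nu\notin\cI_{\mathrm{fin}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $p_\iota\I_\nu$, $\nu\in\cI$, are orthogonal projections in $M_{n_\iota}(\CC)$, which gives (1). For $\iota\in\supp\I_\nu$ the map $y\mapsto yp_\iota$ is a non-zero $*$-homomorphism on the simple algebra $\sM_\nu$, hence isometric. Therefore
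\[
\|x\I_\nu\|=\|x\I_\nu p_\iota\|\leq\|x_\iota\|,\qquad\iota\in\supp\I_\nu.
\]
If the support is infinite, the right hand side is arbitrarily small.
\end{proof}

\begin{lemma}\label{fourier}
Assume that $\LLambda$ is unimodular. Then $a\in\Linf(\GG)$ commutes with $\Pol(\hh{\LLambda})$ if and only if $\hh{a}\in\sC_\LLambda$.
\end{lemma}

\begin{proof}
For $x=\hh{a}$ the left hand side of \eqref{classfun} is $h(u_{ij}v_{kl}a)$. By \eqref{kac} the right hand side is $h(v_{kl}u_{ij}a)=h(u_{ij}av_{kl})$. So \eqref{classfun} holds for all $U$ and $i,j$ exactly when the Fourier transform of $v_{kl}a-av_{kl}$ vanishes.
\end{proof}

In particular, for unimodular $\LLambda$ the projection $\hh{\I}$, which is the $p_\iota$ of the trivial representation, is a finite class. We call it the \emph{trivial class}.

\begin{theorem}\label{commutant}
Let $\GGamma$ be any discrete quantum group and $\LLambda\subset\GGamma$ a unimodular quantum subgroup. Put
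\[
\sR=\Linf(\hh{\LLambda})'\cap\Linf(\GG),\qquad\sR_0=\sR\cap\Pol(\GG).
\]
\begin{enumerate}
\item The Fourier transform maps $\sR_0$ onto the algebraic direct sum of the $\sM_\nu$ with $\nu\in\cI_{\mathrm{fin}}$.
\item The $h$-preserving conditional expectation $E\colon\Linf(\GG)\to\sR$ maps $\Pol(\GG)$ onto $\sR_0$.
\item $\sR_0$ is $\sigma$-weakly dense in $\sR$ and norm dense in $\sR\cap C(\GG)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{fourier} the image of $\sR_0$ is the set of finitely supported $\LLambda$-class functions. By Lemma \ref{finite} these are the finite sums of elements of the $\sM_\nu$ with $\nu\in\cI_{\mathrm{fin}}$. This proves (1).

For $\nu\in\cI_{\mathrm{fin}}$ let $\sR_\nu\subset\sR_0$ be the finite-dimensional space corresponding to $\sM_\nu$. These spaces are pairwise orthogonal in $L^2(\GG)$ by \eqref{planch}. Let $b\in\sR$. Then $\hh{b}\in\sC_\LLambda\cap\mathrm{c}_0(\GGamma)$, so $\I_\nu\hh{b}\in\sM_\nu$ for all $\nu$, and $\I_\nu\hh{b}=0$ for infinite classes by Lemma \ref{finite}(2). The projections $\I_\nu$ sum to $\I$, so
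\[
\hh{b}=\sum_{\nu\in\cI_{\mathrm{fin}}}\I_\nu\hh{b},
\]
with convergence in the Hilbert space norm given by \eqref{planch}. Thus the closure of $\sR$ in $L^2(\GG)$ is the orthogonal sum of the spaces $\sR_\nu$.

By \eqref{kac} the modular group of $h$ fixes $\Linf(\hh{\LLambda})$ pointwise, and hence preserves $\sR$. By Takesaki's theorem $E$ exists, is normal, and is the restriction of the orthogonal projection onto the closure of $\sR$. Let $a\in\Pol(\GG)$. As $\hh{a}$ is finitely supported, Lemma \ref{finite}(1) gives $\I_\nu\hh{a}=0$ for all but finitely many $\nu$. So $a$ is orthogonal to all but finitely many $\sR_\nu$, and $E(a)\in\sR_0$. Since $E$ fixes $\sR_0$, this proves (2). Statement (3) follows because $E$ is normal and contractive.
\end{proof}

\begin{corollary}\label{center}
If $\GGamma$ is unimodular, then $\cZ(\Linf(\GG))$ is the $\sigma$-weak closure of $\cZ(\Pol(\GG))$, and $\cZ(C(\GG))$ is its norm closure. The center-valued trace of $\Linf(\GG)$ preserves $\Pol(\GG)$.
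\end{corollary}

\section{The i.c.c.~condition}\label{icc}

We now express the absence of finite classes in the form used by Murray and von Neumann. Unimodularity is not needed until Theorem \ref{main}.

\begin{definition}
We say that $\GGamma$ is \emph{i.c.c.~relative to $\LLambda$} if for every $a\in\Pol(\GG)\setminus\CC\I$ the vector space
\[
a\ad\Pol(\hh{\LLambda})=\bigl\{S(b_{(1)})\,a\,b_{(2)}:b\in\Pol(\hh{\LLambda})\bigr\}
\]
is infinite-dimensional. If this holds for $\LLambda=\GGamma$, we say that $\GGamma$ is \emph{i.c.c.}
\end{definition}

For a discrete group this is the usual condition.

\begin{lemma}\label{coideal}
If $\GGamma$ is not i.c.c.~relative to $\LLambda$, then there is a finite-dimensional subspace $\cW\subset\Pol(\GG)$ such that
\[
\CC\I\subsetneq\cW=\cW^*,\qquad\Delta(\cW)\subset\cW\tens\Pol(\GG),\qquad\cW\ad\Pol(\hh{\LLambda})\subset\cW.
\]
\end{lemma}

\begin{proof}
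Choose a non-scalar $a$ with $a\ad\Pol(\hh{\LLambda})$ finite-dimensional. Let $\mathcal{O}$ be the span of this space, its adjoint and $\I$. By \eqref{adcoef} it is invariant under $\Pol(\hh{\LLambda})$. Let $\cW$ be the span of the elements $(\id\tens\omega)\Delta(x)$, where $x\in\mathcal{O}$ and $\omega$ is a linear functional on $\Pol(\GG)$. This space is finite-dimensional and self-adjoint, it contains $\mathcal{O}$, and $\Delta(\cW)\subset\cW\tens\Pol(\GG)$ by coassociativity. For $x\in\mathcal{O}$ and $b\in\Pol(\hh{\LLambda})$, formula \eqref{YD} gives
\[
(x_{(1)}\ad b)\tens x_{(2)}=(\I\tens b_{(1)})\,\Delta(x\ad b_{(2)})\,\bigl(\I\tens S(b_{(3)})\bigr)\in\cW\tens\Pol(\GG).
\]
Applying $\id\tens\omega$ shows that $\cW$ is invariant.
\end{proof}

\begin{lemma}\label{markov}
For a representation $V$ of $\GG$ and $a\in\Pol(\GG)$ put
\[
P_V(a)=\frac{1}{d_V}\sum_j\rho_j\,(a\ad v_{jj})=\frac{1}{d_V}\sum_{k,j}\rho_j\,v_{kj}^*\,a\,v_{kj}.
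\]
Then $\eps\circ P_V=\eps$ and $h\circ P_V=h$. If $P_V(a)=a$, then $a$ commutes with all the $v_{kj}$.
\end{lemma}

\begin{proof}
The first identity is clear, and so is $P_V(\I)=\I$. By \eqref{kms}
\[
h\bigl(P_V(a)\bigr)=\frac{1}{d_V}\sum_{k,j}\rho_k^{-1}h(av_{kj}v_{kj}^*)=\frac{1}{d_V}\sum_k\rho_k^{-1}h(a)=h(a).
\]
If $P_V(a)=a$, then $P_V(a^*)=a^*$, and expanding the products gives
\[
\frac{1}{d_V}\sum_{k,j}\rho_j\,(av_{kj}-v_{kj}a)^*(av_{kj}-v_{kj}a)=P_V(a^*a)-a^*a.
\]
The faithful state $h$ vanishes on the right hand side, so all the commutators are zero.
\end{proof}

\begin{proposition}\label{algebraic}
For any $\LLambda\subset\GGamma$, the quantum group $\GGamma$ is i.c.c.~relative to $\LLambda$ if and only if the commutant of $\Pol(\hh{\LLambda})$ in $\Pol(\GG)$ is $\CC\I$.
\end{proposition}

\begin{proof}
If $a$ commutes with $\Pol(\hh{\LLambda})$, then $a\ad\Pol(\hh{\LLambda})=\CC a$. This gives one implication.

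Suppose that $\GGamma$ is not i.c.c.~relative to $\LLambda$. Take $\cW$ as in Lemma \ref{coideal} and put $\cW_0=\cW\cap\ker h$. The counit does not vanish on $\cW_0$. Indeed, otherwise $\eps=h$ on $\cW$, and every $x\in\cW$ would satisfy
\[
x=(\eps\tens\id)\Delta(x)=(h\tens\id)\Delta(x)=h(x)\I.
\]
Let $V$ be a representation of $\hh{\LLambda}$. By Lemma \ref{markov} the map $P_V$ preserves $\cW_0$, and $\eps$ vanishes on the range of $P_V-\id$. So $P_V-\id$ is not surjective on the finite-dimensional space $\cW_0$, and therefore not injective. By the same lemma the space
\[
F_V=\{x\in\cW_0:x\text{ commutes with the coefficients of }V\}
\]
is non-zero. Since $F_{V\oplus V'}=F_V\cap F_{V'}$, a space $F_V$ of minimal dimension is contained in all the others. Its non-zero elements are non-scalar and commute with $\Pol(\hh{\LLambda})$.
\end{proof}

\begin{theorem}\label{main}
For a unimodular discrete quantum group $\GGamma=\hh{\GG}$ the following are equivalent:
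\begin{enumerate}
\item $\Linf(\GG)$ is a factor;
\item $\cZ(\Pol(\GG))=\CC\I$;
\item every non-trivial conjugacy class of $\GGamma$ is infinite;
\item $\GGamma$ is i.c.c.
\end{enumerate}
More generally, let $\GGamma$ be arbitrary and $\LLambda\subset\GGamma$ unimodular. Then $\Linf(\hh{\LLambda})'\cap\Linf(\GG)=\CC\I$ if and only if every non-trivial $\LLambda$-conjugacy class is infinite, if and only if $\GGamma$ is i.c.c.~relative to $\LLambda$.
\end{theorem}

\begin{proof}
It suffices to treat the general case, and we use the notation of Theorem \ref{commutant}. By part (3) of that theorem, $\sR=\CC\I$ if and only if $\sR_0=\CC\I$. By part (1), this happens exactly when the trivial class is the only finite one. By Proposition \ref{algebraic}, it also happens exactly when $\GGamma$ is i.c.c.~relative to $\LLambda$.
\end{proof}

\begin{remark}
By Proposition \ref{algebraic}, the implications (1) $\Rightarrow$ (2) $\Leftrightarrow$ (4) hold for every discrete quantum group. The implication (4) $\Rightarrow$ (1) fails without unimodularity. Take $\GG=\mathrm{SU}_q(2)$ with $0<q<1$ and standard generators $\alpha,\gamma$. The usual monomial basis shows that an element of $\Pol(\GG)$ commuting with $\gamma$ is a polynomial in $\gamma$ and $\gamma^*$. Such a polynomial commutes with $\alpha$ only if it is constant, so $\hh{\GG}$ is i.c.c. However, $\Linf(\GG)\cong\Linf(\mathbb{T})\vtens\mathrm{B}(\ell^2)$ is not a factor. We do not claim a characterization of factoriality in the non-unimodular case. There Theorem \ref{main} gives only a sufficient condition, namely being i.c.c.~relative to some unimodular quantum subgroup.
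\end{remark}

\section{Applications}\label{appl}

Throughout this section $\GGamma$ is unimodular.

\subsection{Coproducts and crossed products}

We first extend the argument of Section \ref{classes} to Fourier transforms with values in a finite von Neumann algebra.

\begin{proposition}\label{coeff}
Assume that $\GGamma$ is i.c.c. Let $\sN$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $\pi\colon\Pol(\GG)\to\sN$ be a unital $*$-homomorphism. If $X\in\Linf(\GG)\vtens\sN$ commutes with $(\id\tens\pi)\Delta(\Pol(\GG))$, then $X=\I\tens x$ with $x\in\pi(\Pol(\GG))'\cap\sN$.
\end{proposition}

\begin{proof}
For $a\in\Pol(\GG)$ write $X[a]=(h\tens\id)\bigl((a\tens\I)X\bigr)\in\sN$. Put $\hh{X}=(\id\tens h\tens\id)(\mathrm{W}_{12}X_{23})$ and $y=(\id\tens\tau)(\hh{X}\hh{X}^*)\in\linf(\GGamma)$. For every representation $U$ we then have
\[
y(U)_{ii'}=\sum_j\tau\bigl(X[u_{ij}]\,X[u_{i'j}]^*\bigr).
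\]
By \eqref{schur}, $\sum_\iota n_\iota\Tr(y_\iota)=(h\tens\tau)(X^*X)$. As $y$ is positive, it follows that $y\in\mathrm{c}_0(\GGamma)$.

We claim that $y$ is a class function. Let $U$ and $V$ be representations. The element $X$ commutes with $\sum_rv_{kr}\tens\pi(v_{rl})$. Multiply this relation on the left by $u_{ij}\tens\I$ and apply $h\tens\id$. Since $h$ is a trace, we obtain
\[
\sum_r\pi(v_{rl})\,X[u_{ij}v_{kr}]=\sum_rX[v_{kr}u_{ij}]\,\pi(v_{rl}).
\]
Call this element $T_{ijkl}$, and compute $\sum_{j,l}\tau(T_{ijkl}T_{i'jk'l}^*)$ in two ways. Using the left hand side, the trace property of $\tau$ and the relation $\sum_lv_{r'l}^*v_{rl}=\delta_{rr'}\I$ from \eqref{kac}, we get
\[
\sum_{j,r}\tau\bigl(X[u_{ij}v_{kr}]\,X[u_{i'j}v_{k'r}]^*\bigr)=y(U\tens V)_{(i,k),(i',k')}.
\]
Using the right hand side and $\sum_lv_{rl}v_{r'l}^*=\delta_{rr'}\I$, we get
\[
\sum_{j,r}\tau\bigl(X[v_{kr}u_{ij}]\,X[v_{k'r}u_{i'j}]^*\bigr)=y(V\tens U)_{(k,i),(k',i')}.
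\]
This proves the claim.

By Lemma \ref{finite} and Theorem \ref{main}, $y$ is carried by the trivial class. So $X[u^\iota_{ij}]=0$ for every non-trivial $\iota$, which means that $X=\I\tens x$ for some $x\in\sN$. The coefficients of an irreducible $V$ are linearly independent, so $x$ commutes with all the $\pi(v_{rl})$.
\end{proof}

Let $\Delta^{(0)}=\id$ and $\Delta^{(n)}=(\id\tens\Delta^{(n-1)})\circ\Delta$. Following \cite[Section 6]{KS}, we call $\GGamma$ \emph{$n$-i.c.c.} if
\[
\Delta^{(n)}\bigl(\Linf(\GG)\bigr)'\cap\Linf(\GG)^{\bar{\otimes}(n+1)}=\CC\I.
\]

\begin{corollary}
For every $n\geq1$, a unimodular discrete quantum group is $n$-i.c.c.~if and only if it is i.c.c.
\end{corollary}

\begin{proof}
The injective map $\Delta^{(n)}$ sends the center of $\Linf(\GG)$ into the relative commutant above. So $n$-i.c.c.~implies factoriality, and hence i.c.c. For the converse we use induction on $n$. The case $n=0$ is Theorem \ref{main}. The inductive step is Proposition \ref{coeff} with $\sN=\Linf(\GG)^{\bar{\otimes}n}$ and $\pi=\Delta^{(n-1)}$.
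\end{proof}

\begin{corollary}
Let $\GGamma$, $\sN$ and $\pi$ be as in Proposition \ref{coeff}. Let $\alpha\colon\sN\to\Linf(\GG)\vtens\sN$ be a left action of $\GG$ with $\alpha\circ\pi=(\id\tens\pi)\circ\Delta$. Then every $x\in\pi(\Pol(\GG))'\cap\sN$ is fixed by $\alpha$.
\end{corollary}

\begin{proof}
Proposition \ref{coeff} gives $\alpha(x)=\I\tens x'$ for some $x'\in\sN$. The action equation then gives $\alpha(x')=\I\tens x'$, and $x=x'$ because $\alpha$ is injective.
\end{proof}

This applies to the dual action on the crossed product of a tracial von Neumann algebra $\sP$ by a trace preserving action of $\GGamma$, whose fixed point algebra is $\sP$. So if $\GGamma$ is i.c.c., the center of the crossed product consists of the $\GGamma$-invariant elements of $\cZ(\sP)$. In particular every ergodic trace preserving action yields a factor.

\subsection{Criteria in terms of representations}

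A \emph{unitary half-braiding} on a representation $X$ is a family of unitary intertwiners $\sigma_U\colon X\tens U\to U\tens X$, natural in $U$, such that $\sigma_{U\tens V}=(\id\tens\sigma_V)(\sigma_U\tens\id)$. We will use three known results.
\begin{itemize}
\item Representations equipped with unitary half-braidings form a rigid $\mathrm{C}^*$-tensor category with a unitary braiding, the Drinfeld center (see e.g.~\cite{NY}).
\item In a rigid $\mathrm{C}^*$-tensor category with simple unit and a unitary braiding, the intrinsic dimension of any object $Y$ equals $\lim_n\bigl(\dim\Mor(\I,(Y\tens\overline{Y})^{\tens n})\bigr)^{1/2n}$ (\cite[Theorem 5.31]{LR}).
\item The quantum subgroup generated by a self-conjugate representation $X$ is amenable if and only if $\dim X$ lies in the spectrum of $\chi_X\in\Linf(\GG)$ (\cite[Theorem 6.1]{BanicaKesten}).
\end{itemize}

\begin{theorem}\label{fusion}
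If $\GGamma$ is unimodular and $\Linf(\GG)$ is not a factor, then $\GG$ has a non-zero representation $X$ without invariant vectors which admits a unitary half-braiding and generates an amenable quantum subgroup of $\GGamma$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} we can take $\cW$ as in Lemma \ref{coideal}, with $\LLambda=\GGamma$. From \eqref{adcoef} and \eqref{kac} we get
\begin{equation}\label{hinv}
h(a\ad u_{ij})=\delta_{ij}h(a),\qquad a\in\Pol(\GG).
\end{equation}
So $\cW_0=\cW\cap\ker h$ is invariant under the adjoint action. It is also a non-zero self-adjoint right coideal. Equip it with the scalar product of $L^2(\GG)$. Then $\Delta$ defines a self-conjugate unitary representation $X$ on $\cW_0$, and $X$ has no invariant vectors because $\I\notin\cW_0$.

For a representation $U$ with orthonormal basis $(e_j)$ put
\[
\sigma_U(a\tens e_j)=\sum_ie_i\tens(a\ad u_{ij}),\qquad a\in\cW_0.
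\]
This family is natural in $U$, and it is multiplicative because $\ad$ is a right action. By \eqref{YD}
\[
\sum_i(\I\tens u_{ri})\,\Delta(a\ad u_{ij})=\sum_s(a_{(1)}\ad u_{rs})\tens a_{(2)}u_{sj},
\]
which says that $\sigma_U$ is an intertwiner. By \eqref{adcoef} and \eqref{hinv}
\[
\sum_ih\bigl((a\ad u_{ij})^*(b\ad u_{il})\bigr)=h\bigl((a^*b)\ad u_{jl}\bigr)=\delta_{jl}h(a^*b),
\]
so $\sigma_U$ is unitary.

Now regard $Y=\I\oplus X$ as an object of the Drinfeld center. Its intrinsic dimension there is at least $\dim Y$, since a solution of the conjugate equations in the center is also a solution in Hilbert spaces. Morphisms in the center are in particular intertwiners, so
\[
\|\chi_Y\|^{2n}\geq h\bigl((\chi_Y\chi_Y^*)^n\bigr)\geq\dim\Mor\bigl(\I,(Y\tens\overline{Y})^{\tens n}\bigr),
\]
where $\Mor$ is taken in the center. Letting $n\to\infty$ gives $\|\I+\chi_X\|\geq1+\dim X$. As $\chi_X$ is self-adjoint of norm at most $\dim X$, its spectrum contains $\dim X$. Thus $X$ generates an amenable quantum subgroup.
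\end{proof}

\begin{corollary}\label{suff}
Let $\GGamma$ be unimodular. Each of the following conditions implies that $\Linf(\GG)$ is a factor:
\begin{enumerate}
\item the only representations $X$ with $X\tens U\cong U\tens X$ for all $U$ are the multiples of the trivial one;
\item $\GGamma$ has no non-trivial amenable quantum subgroup.
\end{enumerate}
\end{corollary}

If $\iota$ belongs to an amenable quantum subgroup, then $\|\chi_\iota\|=n_\iota$. So (2) holds whenever $\|\chi_\iota\|<n_\iota$ for all non-trivial $\iota$, and the norms $\|\chi_\iota\|$ depend only on the fusion rules. For example, the quantum permutation group $S_N^+$ with $N\geq5$ has the fusion rules of $\mathrm{SO}(3)$ but strictly larger dimensions (\cite{BanicaSym}), so it satisfies these inequalities. Factoriality in this case thus needs none of the estimates of \cite{Brannan}, which require $N\geq8$.

\subsection{Normal quantum subgroups}

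A finite conjugacy class in a discrete group generates an amenable \emph{normal} subgroup. Moreover, by \cite{BKKO}, a group with no non-trivial amenable normal subgroup has a unique trace on its reduced $\mathrm{C}^*$-algebra. Both statements fail for quantum groups. In particular, condition (2) of Corollary \ref{suff} cannot be restricted to normal quantum subgroups.

\begin{proposition}
There is a unimodular discrete quantum group $\GGamma$ with no non-trivial amenable normal quantum subgroup such that $\Pol(\GG)$ contains a non-trivial central projection. In particular $\Linf(\GG)$ is not a factor and $C(\GG)$ has more than one tracial state.
\end{proposition}

\begin{proof}
Let $K=A_5$, let $t\in K$ be an involution, and let $s\in S_5\subset S_5^+$ be a transposition. Left and right translations by $t$ define two commuting $\mathbb{Z}_2$-gradings of $C(K)$, and those by $s$ do the same for $\Pol(S_5^+)$. In both cases we denote the degrees by $l$ and $r$.

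Let $\Pol(\GG)$ be the coalgebra $C(K)\tens\Pol(S_5^+)$, with the Hopf $*$-algebra structure in which both factors are Hopf $*$-subalgebras, $f\tens b=fb$, and
\begin{equation}\label{twist}
bf=(-1)^{l(f)l(b)+r(f)r(b)}fb
\end{equation}
for homogeneous $f\in C(K)$ and $b\in\Pol(S_5^+)$. This is the twist of $K\times S_5^+$ by a bicharacter on the dual of the subgroup $\langle t\rangle\times\langle s\rangle$ (\cite{EV}). It defines a compact quantum group with unimodular dual, whose irreducible representations are the $\kappa\tens\beta$ with $\kappa\in\Irr K$ and $\beta\in\Irr S_5^+$. The indicator function of $\{e,t\}\subset K$ has $l=r=0$, so by \eqref{twist} it is a non-trivial central projection.

If $\beta$ is non-trivial, then $\|\chi_{\kappa\tens\beta}\|\leq n_\kappa\|\chi_\beta\|<n_\kappa n_\beta$. So the Hopf algebra of an amenable quantum subgroup is contained in $C(K)$. As $K$ is simple, it equals $\CC\I$ or $C(K)$. It remains to show that $C(K)$ is not invariant under the adjoint action.

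Since $t$ is not central, there is a non-zero $f\in C(K)$ with $l(f)=1$ and $r(f)=0$. Write the defining representation $U$ of $S_5^+$ in an orthonormal basis in which the permutation matrix $s$ is diagonal, with entries $s_k=\pm1$. Then \eqref{twist} gives $u_{ki}^*f=s_kfu_{ki}^*$, and so
\[
f\ad u_{ij}=f\sum_ks_k\,u_{ki}^*u_{kj}=f\,\bigl(U^*(s\tens\I)U\bigr)_{ij}.
\]
If all these elements were in $C(K)$, the matrix $U^*(s\tens\I)U$ would have scalar entries. Applying the counit would give $U^*(s\tens\I)U=s\tens\I$. Then $s$ would commute with every permutation matrix, which is false.
\end{proof}

\end{document}
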